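# Box-crossings for inhomogeneous bond percolation by comparison of strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grimmett and Manolescu that self-dual inhomogeneous bond percolation on the square, triangular and hexagonal lattices has the box-crossing property. The star–triangle transformation permits the rows of a strip to be reordered, and Harris's inequality permits the top row to be replaced by a block of different rows. The comparison of two models is thereby reduced to an inequality between two numbers, which is checked by summing a geometric series. No estimate on the random drift of paths is needed. The method also covers models whose parameters vary from row to row.

## 1. Introduction and results

### 1.1. Overview

Russo [14] and Seymour and Welsh [15] showed that, in critical bond percolation on the square lattice, a rectangle of given shape is crossed with probability bounded below uniformly in its size. Their argument uses the symmetries of the lattice, as does its general version by Köhler-Schindler and Tassion [12]. Some of these symmetries are lost when the parameter of an edge depends on its direction. Bollobás and Riordan [3] obtained a crossing lemma with very little symmetry, but it does not give crossings of rectangles of prescribed shape.

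The problem was solved by Grimmett and Manolescu [8]. They deform one lattice into another by star–triangle transformations and follow an open path through the deformation. The difficulty is that the path drifts, and its height must be controlled in both directions. They bound it below by conditioning on a leftmost highest path and comparing with a random walk. They bound it above by a growth process, which is analysed through first-passage percolation. The same strategy was later extended to isoradial graphs [9] and to the random-cluster model [5], and it supplies the crossing estimates for the recent universality theorems [4, 10].

The proof given here compares the probabilities that two strips *block* a set of bottom vertices from the top. The effect of the top row on this probability is governed by one number: the chance that a bottom vertex of that row is joined to no other boundary vertex. Replacing the top row by a block of rows with a larger such number can only help to block. Since the rows commute, the block may then be moved down and the step repeated. This gives crossings of long rectangles parallel to the rows. Each lattice can be cut into rows in at least two directions, so this single estimate suffices.

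Several ingredients come from earlier work. The commutation of rows is an instance of Baxter's commuting transfer matrices [1]; the two cases we need appear in [2, 8] and in [9, 13], and we prove both. The scheme of altering the outermost row and then permuting the rows was used for self-avoiding walk by Glazman and Manolescu [6], who replace one column by one column. For the square lattice, the one-for-one inequality goes the wrong way for our purpose. The contribution of this paper is the replacement of one row by several (Lemma 2.3), with the computation that makes it effective (Lemma 3.4).

Notation and results follow in Sections 1.2–1.4. Section 2 contains the comparison of strips, and the main theorem is proved in Section 3. Section 4 treats highly inhomogeneous models and is not needed for the main theorem.

### 1.2. Notation

Write $\mathbb P^\square_{(p_{\mathrm h},p_{\mathrm v})}$ for bond percolation on $\mathbb Z^2$ with parameters $p_{\mathrm h}$ and $p_{\mathrm v}$ on the horizontal and vertical edges.

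We draw the triangular lattice with vertex set $\mathbb Z^2$ and edges in the directions
$$e_0=(1,0),\qquad e_1=(0,1),\qquad e_2=(-1,1).$$
This is an affine image of the equilateral lattice, and Lemma 3.1 shows that the choice is immaterial. For $\mathbf p=(p_0,p_1,p_2)$, let $\mathbb P^\triangle_{\mathbf p}$ be the product measure under which edges parallel to $e_i$ are open with probability $p_i$. Every permutation of the three directions is induced by a linear symmetry of the lattice.

The dual hexagonal lattice has its vertices at the centroids of the faces. A dual edge is open when the edge it crosses is closed, and the resulting measure is $\mathbb P^{\mathrm{hex}}_{1-\mathbf p}$.

A triplet $\mathbf p\in[0,1)^3$ is *self-dual* if
$$\kappa(\mathbf p):=p_0+p_1+p_2-p_0p_1p_2-1=0.$$
If one entry of a self-dual triplet vanishes, the other two are $s$ and $1-s$ for some $s\in(0,1)$. After deleting the edges that are never open, the model is then an affine image of $\mathbb P^\square_{(s,1-s)}$.

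### 1.3. Main results

A parallelogram is *crossed* between two opposite sides if it contains an arc that joins these sides and lies in the union of the open edges.

**Definition 1.1.** A model has the *box-crossing property* if, for each $\alpha>0$, there is $\delta>0$ with the following property. For all large $N$, every $\alpha N\times N$ rectangle, in any position and orientation, is crossed between both pairs of opposite sides with probability at least $\delta$.

**Theorem 1.2** ([8, Theorem 1.3]).

(a) *For $s\in(0,1)$, the measure $\mathbb P^\square_{(s,1-s)}$ has the box-crossing property.*

(b) *For self-dual $\mathbf p\in[0,1)^3$, both $\mathbb P^\triangle_{\mathbf p}$ and $\mathbb P^{\mathrm{hex}}_{1-\mathbf p}$ have the box-crossing property.*

We say that a model has *long crossings in direction $e$* if, for each $\rho\ge1$, there is $c>0$ such that every sufficiently large $\rho N\times N$ rectangle with long sides parallel to $e$ is crossed lengthwise with probability at least $c$.

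Besides elementary planar duality, we quote two results, both of which may be found in [7].

* **Harris's inequality** [11]. Under a product measure, any two increasing events are positively correlated, as are any two decreasing events.
* **The RSW theorem** [14, 15]. The homogeneous measure $\mathbb P^\square_{(1/2,1/2)}$ has long crossings in the horizontal and vertical directions.

We do not assume that the inhomogeneous models are critical. The derivation of criticality from the box-crossing property in [8, Section 4] therefore applies unchanged.

### 1.4. Highly inhomogeneous models

Let $\mathbf p^j=(p_0,p_1^j,p_2^j)$, $j\in\mathbb Z$, be self-dual triplets with a common first entry. In the associated *layered model*, horizontal edges have parameter $p_0$. The edges in directions $e_1,e_2$ between heights $j-1$ and $j$ have parameters $p_1^j,p_2^j$. Up to an affine map, the next statement combines Theorems 1.4 and 1.5 of [8].

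**Theorem 1.3.** *Suppose that either $p_0>0$, or $p_0=0$ and $\inf_j\min\{p_1^j,p_2^j\}>0$. Then the layered model and its dual have the box-crossing property.*

## 2. Star–triangle transformation

### 2.1. The basic transformation

The following identity is due to Sykes and Essam [16].

**Proposition 2.1.** *Let $\mathbf p$ be self-dual. Give the edges $BC,CA,AB$ of a triangle the parameters $p_0,p_1,p_2$. Give the edges $OA,OB,OC$ of a star the parameters $1-p_0,1-p_1,1-p_2$. The partition of $\{A,B,C\}$ into open clusters has the same law in the two graphs.*

*Proof.* The partition $\{A\},\{B,C\}$ has probability $p_0(1-p_1)(1-p_2)$ in both graphs, and the two similar partitions are treated alike. The probabilities that all three vertices are joined differ by
$$(p_0p_1+p_0p_2+p_1p_2-2p_0p_1p_2)-(1-p_0)(1-p_1)(1-p_2)=\kappa(\mathbf p)=0.$$
The fifth partition takes the remaining probability. ∎

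The two graphs may thus be coupled so that the partitions agree. Inside a larger graph, we may exchange edge-disjoint triangles for stars, or conversely, by using independent copies of this coupling. Connections between the vertices present before and after the exchange are preserved. An open path is rerouted only within the triangles or stars that it uses.

### 2.2. Transformations of strips

For self-dual $\mathbf p$, the *row* $R_{\mathbf p}$ is the percolation model on $\mathbb Z\times\{0,1\}$ with, for each $x\in\mathbb Z$, the three edges
$$(x-1,1)(x,1),\qquad (x,0)(x,1),\qquad (x,0)(x-1,1),$$
whose parameters are $p_0,p_1,p_2$, respectively. Note that a row has no edge along its bottom line.

A *strip* is a finite stack of independent rows. We write $UW$ for the strip $W$ placed on top of the strip $U$, and $W^n$ for a stack of $n$ copies of $W$. The vertices on the bottom and top lines of a strip are its *outer* vertices. The part of $W$ lying in $|x|\le m$ is denoted $W[m]$.

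Two strips of equal height are *equivalent*, written $W\equiv W'$, if the partition of the outer vertices into open clusters has the same law in both. Equivalence is preserved by stacking. For two graphs with common outer lines, we write $G\preceq G'$ if they can be coupled so that any outer vertices joined in $G$ are joined in $G'$.

**Proposition 2.2.** *Let $R$ and $R'$ be rows with the same horizontal parameter $p_0$. Suppose that either*

(i) *one of them is $R_{(p_0,1-p_0,0)}$, or*

(ii) *$p_0=0$.*

*Then $(RR')[m]\preceq(R'R)[m+2]$ and $(R'R)[m]\preceq(RR')[m+2]$ for all $m$. In particular, the rows commute: $RR'\equiv R'R$.*

*Proof.* The last claim follows from the first two on letting $m\to\infty$. Indeed, any finite list of connections between outer vertices then has the same probability in $RR'$ as in $R'R$, and these probabilities determine the law of the partition.

Write $u_x,v_x,w_x$ for the vertices $(x,0),(x,1),(x,2)$ of $RR'$.

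(i) Let $R=R_{(p_0,1-p_0,0)}$ and $R'=R_{\mathbf p}$. Replace every triangle $v_xv_{x+1}w_x$ by a star with centre $o_x$. Its edges to $w_x,v_{x+1},v_x$ have parameters $1-p_0,1-p_1,1-p_2$.

Each $v_x$ is now the centre of a star, whose edges to $u_x,o_{x-1},o_x$ have parameters $1-p_0,1-p_1,1-p_2$. Replace these stars by triangles. The new edges $o_{x-1}o_x$, $u_xo_x$, $u_xo_{x-1}$ have parameters $p_0,p_1,p_2$. With $o_x$ placed at $(x,1)$, the graph is $R'R$. In either direction, each of the two steps extends a path by at most one column on each side.

(ii) Let $R=R_{(0,s,1-s)}$ and $R'=R_{(0,s',1-s')}$, where we may assume $s<s'$. Let $X_x$ consist of the four edges from $v_x$ to $u_x,u_{x+1},w_x,w_{x-1}$, with parameters $s,1-s,s',1-s'$. Define $X'_x$ in the same way with $s$ and $s'$ interchanged. Thus $RR'=\bigcup_xX_x$ and $R'R=\bigcup_x X'_x$.

Let $E_x$ be an additional edge $u_xw_{x-1}$ with parameter
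$$t=\frac{s'-s}{1-s+ss'}\in(0,1).$$
The triplet $(t,s,1-s')$ is self-dual. In $E_x\cup X_x$, replace the triangle $u_xv_xw_{x-1}$ by a star with centre $o_x$. Its edges to $v_x,w_{x-1},u_x$ have parameters $1-t,1-s,s'$. Now $v_x$ is the centre of a star whose edges to $o_x,u_{x+1},w_x$ have parameters $1-t,1-s,s'$. Replacing it by a triangle gives edges $u_{x+1}w_x$, $o_xw_x$, $o_xu_{x+1}$ with parameters $t,s,1-s'$. We have turned $E_x\cup X_x$ into $X'_x\cup E_{x+1}$.

By iteration, the outer vertices have the same law of connections in the two graphs
$$E_{-m}\cup X_{-m}\cup\dots\cup X_m\qquad\text{and}\qquad X'_{-m}\cup\dots\cup X'_m\cup E_{m+1}.$$
The endpoints of $E_{-m}$ are joined within $X_{-m-1}$ with probability $s'(1-s)$, as are those of $E_{m+1}$ within $X'_{m+1}$. Moreover $t\le s'(1-s)$, because $(1-t)(1-s+ss')=1-s'(1-s)$. Hence
$$\bigcup_{x=-m}^{m}X_x\ \preceq\bigcup_{x=-m}^{m+1}X'_x,\qquad \bigcup_{x=-m}^{m}X'_x\ \preceq\bigcup_{x=-m-1}^{m}X_x,$$
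which gives the claim. ∎

### 2.3. Comparison of strips

A bottom vertex of a strip $W$ is *isolated* if it is joined in $W$ to no other outer vertex. This is a decreasing event. Its probability, denoted $\iota(W)$, does not depend on the vertex. For a single row,
$$\iota(R_{\mathbf p})=(1-p_1)(1-p_2)=p_0+(1-p_0)p_1p_2, \tag{2.1}$$
where the second equality is the relation $\kappa(\mathbf p)=0$.

For a finite set $A$ of bottom vertices, we say that $W$ *blocks* $A$ if no vertex of $A$ is joined in $W$ to the top line. Let $\beta_A(W)$ be the probability of this event. Equivalent strips have the same $\beta_A$.

**Lemma 2.3.** *Let $R$ be a row and $W$ a strip with $\iota(W)\ge\iota(R)$. For any strip $U$, possibly of height zero,*
$$\beta_A(UW)\ge\beta_A(UR).$$

*Proof.* Condition on the configuration in $U$, and let $S$ be the set of top vertices of $U$ that are joined to $A$ within $U$.

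The strip $UR$ blocks $A$ if and only if the $2|S|$ edges of $R$ leaving $S$ are all closed. This has conditional probability $\iota(R)^{|S|}$. Since $\iota(R)<1$, there is nothing to prove when $S$ is infinite.

The strip $UW$ blocks $A$ whenever every vertex of $S$ is isolated in $W$. Indeed, an open path from $A$ that enters $W$ at a vertex of $S$ then cannot reach the top, and can return to $U$ only through that same vertex. By Harris's inequality, this event has conditional probability at least $\iota(W)^{|S|}\ge\iota(R)^{|S|}$. ∎

**Proposition 2.4.** *Let $R$ be a row, and let $W_1,\dots,W_n$ be strips all of whose rows commute with $R$. If $\iota(W_i)\ge\iota(R)$ for every $i$, then*
$$\beta_A(W_1\cdots W_n)\ge\beta_A(R^n).$$

*Proof.* Put $V=W_1\cdots W_{i-1}$. By Lemma 2.3 and then commutation,
$$\beta_A(VR^{n-i+1})\le\beta_A(VR^{n-i}W_i)=\beta_A(VW_iR^{n-i}).$$
Apply this for $i=1,\dots,n$. ∎

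## 3. Proof of Theorem 1.2

### 3.1. The box-crossing property

We begin with two standard observations; compare [8, Sections 3.1–3.2].

**Lemma 3.1.** *A product measure with long crossings in two non-parallel directions has the box-crossing property. The box-crossing property is preserved by invertible affine maps.*

*Proof.* A parallelogram with two sides parallel to $e$ is crossed between its other two sides whenever a suitable longer rectangle, lying between the same two lines, is crossed lengthwise. An affine map therefore takes long crossings in a direction to long crossings in the image direction, and the second claim follows from the first.

Let $B$ be an $\alpha N\times N$ rectangle. Tile the plane by rhombi of diameter $\min\{\alpha,1\}N/4$ with sides in the two given directions. Prolong one of the two midlines of $B$ by $N$ at each end. Among the tiles meeting this segment, choose a chain from one end to the other in which consecutive tiles share a side. Its length is at most some $M=M(\alpha)$.

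Require each tile of the chain to be crossed in both directions, and each union of two consecutive tiles to be crossed lengthwise. These crossings form a connected set, which contains a crossing of $B$ along the chosen midline. For large $N$, each has probability at least a constant $c>0$. Do the same for the other midline. By Harris's inequality, $B$ is crossed both ways with probability at least $c^{6M}$. ∎

**Lemma 3.2.** *A layered model has long crossings in a given direction if and only if its dual does. The same holds for the box-crossing property.*

*Proof.* The triangles with vertices $(x,y),(x-1,y+1),(x,y+1)$ partition the edges of the lattice. Replace each by a star centred at its centroid, and translate the result by $(-\frac13,-\frac13)$. This gives the dual lattice with exactly the dual parameters.

Under the star–triangle coupling, an open path of either model is accompanied by an open path of the other, which stays within a bounded distance of it and has nearby endpoints. A lengthwise crossing of a rectangle therefore yields a lengthwise crossing of a rectangle that is shorter and wider by bounded amounts. This proves the first claim, and the second follows by Lemma 3.1. ∎

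### 3.2. Proof of Theorem 1.2

The theorem follows from the next two statements, which are proved in Sections 3.3 and 3.4.

**Theorem 3.3.** *Let $\mathbf q$ be a self-dual triplet such that $\mathbb P^\triangle_{\mathbf q}$ has the box-crossing property, and put $Q=R_{\mathbf q}$. Consider a layered model whose rows commute with $Q$. Suppose there is $k\ge1$ such that any $k$ consecutive rows form a strip $W$ with $\iota(W)\ge\iota(Q)$. Then the model has long crossings in direction $e_0$.*

**Lemma 3.4.** *Let $W$ be a stack of $k$ rows $R_{(0,s_j,1-s_j)}$ with $\varepsilon\le s_j\le1-\varepsilon$. If $(1-\varepsilon)^k\le\frac12$, then $\iota(W)\ge\frac14$.*

*Proof of Theorem 1.2.* (a) Take $\mathbf q=(0,\frac12,\frac12)$, so that $\iota(Q)=\frac14$. By the RSW theorem and Lemma 3.1, $\mathbb P^\triangle_{\mathbf q}$ has the box-crossing property. By Proposition 2.2(ii) and Lemma 3.4, Theorem 3.3 applies to $\mathbb P^\triangle_{(0,s,1-s)}$. This model therefore has long crossings in direction $e_0=e_1-e_2$.

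The model lives on the square lattice generated by $e_1$ and $e_2$, and it is invariant under the linear map that fixes $e_1$ and reverses $e_2$. It therefore has long crossings in direction $e_1+e_2$ as well. Lemma 3.1 gives the box-crossing property for this model and for its affine image $\mathbb P^\square_{(s,1-s)}$.

(b) By Lemma 3.2, it suffices to treat $\mathbb P^\triangle_{\mathbf p}$. By part (a), we may assume that every $p_i$ is positive. Take $\mathbf q=(p_0,1-p_0,0)$. Then $\mathbb P^\triangle_{\mathbf q}$ has the box-crossing property by part (a), and $R_{\mathbf p}$ commutes with $Q$ by Proposition 2.2(i). By (2.1),
$$\iota(R_{\mathbf p})\ge p_0=\iota(Q).$$
Theorem 3.3 with $k=1$ gives long crossings in direction $e_0$. Permuting the three directions gives long crossings in direction $e_1$ also, and Lemma 3.1 completes the proof. ∎

### 3.3. Proof of Theorem 3.3

Fix $\lambda>0$, and let $A=\{0,\dots,L\}\times\{0\}$ with $L\le\lambda n$. Under $\mathbb P^\triangle_{\mathbf q}$, require dual vertical crossings of
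$$[-2n,-n]\times[-n,n]\qquad\text{and}\qquad[(\lambda+1)n,(\lambda+2)n]\times[-n,n],$$
and a dual horizontal crossing of $[-2n,(\lambda+2)n]\times[n/4,n/2]$. Together these separate $A$ from height $n$ in the upper half-plane. By Lemma 3.2 and Harris's inequality, there is $c(\lambda)>0$ such that
$$\beta_A(Q^n)\ge c(\lambda)\qquad\text{for all large }n.$$
By Proposition 2.4, any $kn$ consecutive rows of the layered model block any interval of length at most $\lambda n$ with probability at least $c(\lambda)$.

Now consider a horizontal $\rho N\times N$ rectangle with $N$ large, and put $n=\lfloor N/k\rfloor-1$. Its vertical range contains $kn$ consecutive rows, say between heights $h$ and $h+kn$. Its horizontal range lies in an interval $[a,b]$ with integer endpoints and $b-a\le2\rho kn$.

With probability at least $c(2\rho k)$, these rows block the vertices of $[a,b]\times\{h\}$. In that case $[a,b]\times[h,h+kn]$ has no open vertical crossing. By planar duality it has a dual horizontal crossing, and this crosses the original rectangle lengthwise. Thus the dual model has long crossings in direction $e_0$, and by Lemma 3.2 so does the model itself. ∎

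### 3.4. Proof of Lemma 3.4

Let $\sigma_j=\max\{s_j,1-s_j\}$. In row $j$, choose one of the directions $e_1,e_2$ whose parameter is $\sigma_j$. Call the edges in this direction *strong* and those in the other direction *weak*. A weak edge is closed with probability $\sigma_j$.

Follow the strong edges upward from the origin. For $1\le j\le k$, let $D_j$ be the event that the open cluster of the origin is exactly the first $j-1$ steps of this path. In each row $i<j$, this requires one strong edge to be open and two weak edges to be closed. In row $j$, it requires one strong edge and one weak edge to be closed. Hence
$$\mathbb P(D_j)=(\sigma_1\cdots\sigma_{j-1})^3\,\sigma_j(1-\sigma_j).$$
For $\sigma\in[\frac12,1]$,
$$\sigma(1-\sigma)=\frac{\sigma}{1+\sigma+\sigma^2}\,(1-\sigma^3)\ge\tfrac27(1-\sigma^3).$$
The events $D_j$ are disjoint, and the origin is isolated on each of them. The resulting sum telescopes to give
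$$\iota(W)\ge\tfrac27\bigl(1-(\sigma_1\cdots\sigma_k)^3\bigr)\ge\tfrac27\cdot\tfrac78=\tfrac14. \qquad∎$$

This completes the proof of Theorem 1.2.

## 4. Remaining proofs

It remains to prove Theorem 1.3. Write $R_j=R_{\mathbf p^j}$. Let $Q=R_{\mathbf q}$, where $\mathbf q=(p_0,1-p_0,0)$ if $p_0>0$, and $\mathbf q=(0,\frac12,\frac12)$ if $p_0=0$.

As in Section 3.2, Theorem 3.3 gives long horizontal crossings. A layered model has no second decomposition into rows, so we obtain vertical crossings by running the comparison in reverse.

### 4.1. The reverse comparison

**Lemma 4.1.** *There is $\ell\ge1$ such that $\iota(Q^\ell)\ge\iota(R_j)$ for all $j$.*

*Proof.* If $p_0=0$, take $\ell=1$. Otherwise, put $s=1-p_0$. For $0\le i<\ell$, the cluster of the origin in $Q^\ell$ is a vertical segment of $i$ edges with probability $(1-s)s^{3i}$. Therefore
$$\liminf_{\ell\to\infty}\iota(Q^\ell)\ge\frac1{1+s+s^2}\ge1-s+\tfrac13s^3.$$

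Put $g=(p_1^jp_2^j)^{1/2}$. Self-duality gives
$$2g\le p_1^j+p_2^j=s+(1-s)g^2.$$
Since $g\le1$, this implies $g\le s$. Then $(1-s)g^2\le g/4$, and so $g\le4s/7$. By (2.1), $\iota(R_j)\le1-s+\frac{16}{49}s^3$ for all $j$. As $\frac{16}{49}<\frac13$, any large enough $\ell$ will do. ∎

Let $\gamma(W,m)$ be the probability that the bottom and top lines are joined within $W[m]$. For any strip $U$,
$$\gamma(UR_j,m+1)\ge\gamma(UQ^\ell,m). \tag{4.1}$$
To see this, condition on $U[m]$, and let $S$ be the set of its top vertices that are joined to its bottom. As in Lemma 2.3, $(UQ^\ell)[m]$ fails to be crossed with conditional probability at least $\iota(Q^\ell)^{|S|}$. On the other hand, $(UR_j)[m+1]$ fails to be crossed with conditional probability at most $\iota(R_j)^{|S|}$. Lemma 4.1 gives (4.1).

Next, let $W'$ be obtained from $W$ by replacing any number of disjoint consecutive pairs $QR_j$ by $R_jQ$. Applying Proposition 2.2 independently to each pair gives
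$$\gamma(W',m+2)\ge\gamma(W,m). \tag{4.2}$$

### 4.2. Proof of Theorem 1.3

We turn $Q^{\ell n}$ into $R_1\cdots R_n$ in $n$ stages. Call a row $R_j$ *settled* if no copy of $Q$ lies anywhere below it. A *sweep* exchanges every unsettled $R_j$ with the copy of $Q$ immediately below it. At stage $i$, we replace the top $\ell$ rows by $R_i$ and then perform $\ell+1$ sweeps.

These operations are well defined. A sweep lowers all unsettled rows by one place, so it preserves the property that each of them has a $Q$ immediately below it. At the end of stage $i$, the row $R_i$ has above it either $\ell+1$ copies of $Q$ or all the remaining copies. If $i<n$, the top $\ell$ rows are therefore copies of $Q$, and the row $R_{i+1}$ that replaces them is either settled or immediately above a $Q$. After stage $n$, no copy of $Q$ remains.

By (4.1) and (4.2), each stage costs an increase of $2\ell+3$ in $m$. With $K=3\ell+3$, we obtain
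$$\gamma(R_1\cdots R_n,Kn)\ge\gamma(Q^{\ell n},\ell n)\ge c>0$$
for all large $n$, by the box-crossing property of $\mathbb P^\triangle_{\mathbf q}$. The same bound holds for any $n$ consecutive rows. Thus every rectangle of width $2Kn$ and height $n$ with integer corners is crossed vertically with probability at least $c$.

Take $n$ even, and place such rectangles above one another at spacing $n/2$. Require each to be crossed vertically, and each overlap to be crossed horizontally. These crossings join to form a vertical crossing of the union. By Harris's inequality and the long horizontal crossings already obtained, the model has long vertical crossings. Lemmas 3.1 and 3.2 finish the proof. ∎
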